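\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\renewcommand{\labelenumi}{(\theenumi)}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\newtheorem{problem}[theorem]{Problem}

\def\K{\mathbb K}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathcal T}

\begin{document}

\title{\bf Polynomials with two Newton expansions;\\
parameter arrays of infinite length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over an arbitrary field, take infinite sequences of scalars
$a_i,b_i,\theta^*_i,\varphi_i,\phi_i$ such that the $\theta^*_i$ are
distinct, the $\varphi_i,\phi_i$ are nonzero, and no $a_i$ equals a $b_j$.
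We determine when the polynomials
\[
\sum_{n=0}^i\prod_{k=0}^{n-1}
\frac{(x-a_k)(\theta^*_i-\theta^*_k)}{\varphi_{k+1}},
\qquad
\sum_{n=0}^i\prod_{k=0}^{n-1}
\frac{(x-b_k)(\theta^*_i-\theta^*_k)}{\phi_{k+1}}
\]
are proportional for every $i$. This happens exactly when the scalars satisfy
an infinite version of the equations that define the parameter array of a
Leonard system. No orthogonality or recurrence is assumed, and each of the
sequences $a_i$, $b_i$ may have repeated terms. Over $\C$, the resulting
polynomial sequences and their limits are exactly the Askey--Wilson polynomials
and their limits. This answers a problem of Terwilliger. We also show that
there is an absolute constant $d_0$ such that the characterization holds in
every length $d\geq d_0$, assuming $a_i\neq b_j$ only for $i+j<d_0$. An example
shows that some assumption of this kind is necessary.
\end{abstract}

\section{Introduction}

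Our subject is a characterization of the Askey scheme that makes no mention of
orthogonality. We begin with the earlier work.
Leonard \cite{Leon} classified the finite sequences of orthogonal polynomials
whose duals are also orthogonal, and Bannai and Ito \cite{BI} included the
infinite case. In \cite{LS} Terwilliger recast the finite case as a
classification of Leonard systems. In \cite[Theorem 4.1]{PA} he showed that the
parameter arrays of these systems are characterized by one identity: a sum of
hypergeometric type in the Newton basis with distinct nodes
$\theta_0,\ldots,\theta_d$ is proportional to a similar sum with the nodes in
reverse order. An infinite sequence has no reverse order, and
\cite[Problem 11.1]{PA} asks for a version of infinite length, together with a
resulting characterization of the Askey scheme.

Infinite sequences with one Newton expansion were studied by Vinet and Zhedanov
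\cite{VZ}, who assume orthogonality and eigenvalues of classical form, and by
Verde-Star \cite{VS}, who assumes that the nodes and eigenvalues satisfy a
given linear recurrence. Nomura and Terwilliger \cite{NT} describe related
finite arrays in terms of Hessenberg pairs. The closest work that we know with
two independent node sequences is Terwilliger's classification \cite{DL} of the
operators that lower two Newton bases. The operators in the present paper have
a diagonal part as well. Because of this they need not commute with the
transition map between the two bases, which is the property on which \cite{DL}
rests.

Here is an outline of the paper. In Section 2 we replace the reversed node
sequence by a second, unrelated sequence, and state our main results,
Theorems \ref{thm:main} and \ref{thm:fin}. Sections 3--6 contain the proof of
Theorem \ref{thm:main}. Its starting point is that two Newton expansions force
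a certain algebra of operators to have at most quadratic growth. Theorem
\ref{thm:fin} is proved in Section 7. In Section 8 we list the solutions and
deduce the characterization of the Askey scheme. Sections 9 and 10 contain
remarks and open problems.

We turn to the basic definitions. Throughout, $\K$ is an arbitrary field. A
polynomial in $\K[x,y]$ is called {\it standard} if it has the form
\begin{equation}\label{eq:P}
P(x,y)=x^2-\beta xy+y^2-\gamma(x+y)-\varrho .
\end{equation}
A sequence $c_0,c_1,\ldots$ {\it follows $P$ at $j$} if
\[
P(c_j,y)=(y-c_{j-1})(y-c_{j+1}).
\]
Equivalently, $c_{j-1}-\beta c_j+c_{j+1}=\gamma$ and $P(c_{j-1},c_j)=0$.

\begin{definition}\label{def:array}
Let $d$ be an integer at least $3$, or $\infty$. An {\it array of length $d$}
consists of scalars $a_i,b_i$ $(0\leq i<d)$, $\theta^*_i$ $(0\leq i\leq d)$ and
$\varphi_i,\phi_i$ $(1\leq i\leq d)$ in $\K$, with $a_0\neq b_0$. The $a_i$ and
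$b_i$ are its {\it nodes}. We call it a {\it double parameter array} if the
following five conditions hold.
\begin{description}
\item[(DA1)] The $\theta^*_i$ are mutually distinct.
\item[(DA2)] The $\varphi_i$ and $\phi_i$ are nonzero.
\item[(DA3)] $\varphi_i=\phi_1\sum_{k=0}^{i-1}\frac{a_k-b_k}{a_0-b_0}
+(\theta^*_i-\theta^*_0)(a_{i-1}-b_0)\qquad(1\leq i\leq d)$.
\item[(DA4)] $\phi_i=\varphi_1\sum_{k=0}^{i-1}\frac{a_k-b_k}{a_0-b_0}
+(\theta^*_i-\theta^*_0)(b_{i-1}-a_0)\qquad(1\leq i\leq d)$.
\item[(DA5)] There are $\beta,\gamma,\gamma^*,\varrho\in\K$ such that
$\theta^*_{j-1}-\beta\theta^*_j+\theta^*_{j+1}=\gamma^*$ for
$1\leq j\leq d-1$, and both node sequences follow the polynomial (\ref{eq:P})
at $j$ for $1\leq j\leq d-2$.
\end{description}
\end{definition}

\section{Double parameter arrays and polynomials}

This section contains the statements of the main results and the proof of their
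easier half. Given an array, put
\[
\tau_n=\prod_{k<n}(x-a_k),\qquad \eta_n=\prod_{k<n}(x-b_k),\qquad
\tau^*_n=\prod_{k<n}(x-\theta^*_k).
\]
For $n\leq 0$ these products equal $1$. When DA2 holds, define
\[
f_i=\sum_{n=0}^i\frac{\tau^*_n(\theta^*_i)\,\tau_n}
{\varphi_1\varphi_2\cdots\varphi_n},\qquad
g_i=\sum_{n=0}^i\frac{\tau^*_n(\theta^*_i)\,\eta_n}
{\phi_1\phi_2\cdots\phi_n}\qquad(0\leq i\leq d).
\]
In this notation Terwilliger's theorem reads as follows.

\begin{theorem}[{\cite[Theorem 4.1]{PA}}]\label{thm:old}
Take an array of finite length $d$ satisfying DA1 and DA2, in which
$a_i=\theta_i$ and $b_i=\theta_{d-i}$ for some distinct scalars
$\theta_0,\ldots,\theta_d$. Then $f_i$ is a scalar multiple of $g_i$ for all
$i$ if and only if DA3 and DA4 hold and the ratios
\[
\frac{\theta_{i-2}-\theta_{i+1}}{\theta_{i-1}-\theta_i},\qquad
\frac{\theta^*_{i-2}-\theta^*_{i+1}}{\theta^*_{i-1}-\theta^*_i}
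\qquad(2\leq i\leq d-1)
\]
all have the same value.
\end{theorem}

In Theorem \ref{thm:old} we have $a_i\neq b_j$ for $i+j<d$. This is the only
assumption about the nodes that we keep.

\begin{theorem}\label{thm:main}
Take an array of infinite length that satisfies DA1 and DA2 and has
$a_i\neq b_j$ for all $i,j$. Then the two conditions below are equivalent.
\begin{enumerate}
\item DA3--DA5 hold.
\item For every $i$, the polynomial $f_i$ is a scalar multiple of $g_i$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:fin}
There is an integer $d_0$, independent of $\K$, with the following property.
Take an array of length $d$, where $d_0\leq d\leq\infty$, that satisfies DA1 and
DA2 and has $a_i\neq b_j$ whenever $i+j<d_0$. Then conditions {\rm (i)} and
{\rm (ii)} of Theorem \ref{thm:main} are equivalent.
\end{theorem}

We first express (ii) in terms of operators. Let $V=\K[x]$, let $V_n$ be the
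subspace of polynomials of degree at most $n$, and let $V_\infty=V$. Put
$\varphi_0=\phi_0=0$, and define a linear map $A^*$ on $V_d$ by
\begin{equation}\label{eq:At}
A^*\tau_i=\theta^*_i\tau_i+\varphi_i\tau_{i-1}\qquad(0\leq i\leq d).
\end{equation}

\begin{lemma}\label{lem:op}
Assume DA1 and DA2. Then $f_i$ is a scalar multiple of $g_i$ for all $i$ if and
only if
\begin{equation}\label{eq:Ae}
A^*\eta_i=\theta^*_i\eta_i+\phi_i\eta_{i-1}\qquad(0\leq i\leq d).
\end{equation}
\end{lemma}
\begin{proof}
Let $B^*$ send $\eta_i$ to the right side of (\ref{eq:Ae}). Comparing
coefficients gives $A^*f_i=\theta^*_if_i$ and $B^*g_i=\theta^*_ig_i$. The $f_i$
form a basis of $V_d$, as do the $g_i$, and the $\theta^*_i$ are distinct. So
both conditions say that $A^*=B^*$.
\end{proof}

\begin{lemma}\label{lem:suff}
Conditions DA3--DA5 imply (\ref{eq:Ae}), whether or not DA1 and DA2 hold.
\end{lemma}
\begin{proof}
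Extending the array by means of DA3--DA5, we may assume $d=\infty$. The array is
determined by the parameters
$\beta,\gamma,\gamma^*,a_0,a_1,b_0,b_1,\theta^*_0,\theta^*_1,\phi_1$. These are
subject only to $a_0\neq b_0$ and
\begin{equation}\label{eq:hyp}
a_0^2+a_1^2-b_0^2-b_1^2-\beta(a_0a_1-b_0b_1)-\gamma(a_0+a_1-b_0-b_1)=0.
\end{equation}
Fix $i$. After multiplication by $a_0-b_0$, equation (\ref{eq:Ae}) is polynomial
in the parameters, with integer coefficients. The left side of (\ref{eq:hyp}) is
primitive over $\Z$. It is irreducible over $\C$, since it is linear in
$\beta,\gamma$ with coprime coefficients. So it suffices to prove (\ref{eq:Ae})
on a Zariski dense subset of the complex hypersurface (\ref{eq:hyp}).

At a general point of this hypersurface,
\[
a_j=\mu+\alpha q^j+\alpha'q^{-j},\qquad
b_j=\mu+\alpha zq^{-j}+\alpha'z^{-1}q^{j}
\]
for some $q,\mu,\alpha,\alpha',z$. The points with $z=q^N$ for an integer $N>i$
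are dense, and at these points $b_j=a_{N-j}$. For general values of the other
parameters $a_0,\ldots,a_N$ are distinct, so are
$\theta^*_0,\ldots,\theta^*_N$, and $\sum_{k<j}(a_k-b_k)\neq0$ for
$1\leq j\leq N$. Hence DA2 holds up to length $N$ for general $\phi_1$. Now apply
Theorem \ref{thm:old} and Lemma \ref{lem:op}.
\end{proof}

Lemmas \ref{lem:op} and \ref{lem:suff} give (i)$\Rightarrow$(ii) in Theorems
\ref{thm:main} and \ref{thm:fin}.

\section{Arrays and spaces of operators}

We now start the proof of (ii)$\Rightarrow$(i). In Sections 3--6 we fix an
infinite array that satisfies DA1, DA2 and (\ref{eq:Ae}), and has $a_i\neq b_j$
for all $i,j$. Since DA5 is a linear system in $\beta,\gamma,\gamma^*,\varrho$,
we may assume that $\K$ is algebraically closed. Our hypotheses are symmetric in
the node sequences $a$ and $b$, so each statement about $a$ also holds for $b$.
The main step is the following result, which is proved in Sections 4 and 5.

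\begin{proposition}\label{prop:tail}
There is a standard polynomial that both $a$ and $b$ follow at all sufficiently
large $j$.
\end{proposition}

Let $A$ be multiplication by $x$ on $V$. Put
\[
u_{n,m}=\tau_n\eta_m,\qquad e_{n,m}=a_n-b_m,\qquad
\sigma_{n,m}=\sum_{k<n}a_k+\sum_{k<m}b_k .
\]
Thus $e_{n,m}\neq0$ and $u_{n,m}=x^{n+m}-\sigma_{n,m}x^{n+m-1}+\cdots$.

\begin{definition}
For integers $i,j,s$, let $\T(i,j,s)$ be the space of linear maps $W:V\to V$
such that for all $n\geq0$,
\[
W(\tau_nV)\subseteq\tau_{n-i}V,\qquad W(\eta_nV)\subseteq\eta_{n-j}V,\qquad
WV_n\subseteq V_{n+s}.
\]
\end{definition}

We have $A\in\T(0,0,1)$ and $A^*\in\T(1,1,0)$, and the indices add under
composition.

\begin{lemma}\label{lem:dim}
Suppose $\ell=i+j+s\geq0$. Then $\dim\T(i,j,s)\leq\binom{\ell+2}{2}$, and an
element of $\T(i,j,s)$ that vanishes on $V_\ell$ is zero.
\end{lemma}
\begin{proof}
Suppose $W\in\T(i,j,s)$ vanishes on $V_{N-1}$. Then $Wx^N=W\tau_N=W\eta_N$. This
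polynomial has degree at most $N+s$. It is divisible by the coprime polynomials
$\tau_{N-i}$ and $\eta_{N-j}$, whose product has degree at least $2N-i-j$. So it
lies in a fixed space of dimension at most $\max(0,\ell-N+1)$. Both assertions
follow on letting $N=0,1,2,\ldots$.
\end{proof}

For $W\in\T(i,j,s)$ and $n\geq\max(i,0)$, define $\omega_n\in\K$ by
$W\tau_n\equiv\omega_n\tau_{n-i}\pmod{\tau_{n-i+1}}$. We call this sequence the
{\it $a$-symbol} of $W$. If it is zero, then $W\in\T(i-1,j,s)$. The $a$-symbol of
$A^*$ is $\varphi_n$. For $R=\sum R_{kl}x^ky^l\in\K[x,y]$ put
\[
R\cdot W=\sum R_{kl}A^kWA^l .
\]
This defines an action of $\K[x,y]$. The operator $R\cdot W$ lies in
$\T(i,j,s+\deg R)$, and its $a$-symbol is $R(a_{n-i},a_n)\omega_n$.

Call a sequence {\it recurrent} if, for all large indices, it satisfies a
nontrivial linear recurrence with constant coefficients. Sums, products, shifts
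and partial sums of recurrent sequences are recurrent. For a sequence $z$ of
points in $\K^k$, the tuples $(z_n,\ldots,z_{n+r})$ are its {\it $r$-windows}.
Let $H_z(r,s)$ be the dimension of the space of functions on the set of
$r$-windows that are given by polynomials of degree at most $s$. It is
nondecreasing in $r$.

\begin{lemma}\label{lem:curve}
Suppose that the first coordinate of $z$ takes infinitely many values, and that
$C$ is an integer with $\limsup_{s\to\infty}H_z(r,s)/s\leq C$ for every $r$.
\begin{enumerate}
\item Each coordinate of $z$ is recurrent.
\item For each $r$ and each polynomial $R$, the set of $n$ with
$R(z_n,\ldots,z_{n+r})=0$ is eventually periodic, with period dividing $C!$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $H_z(r,\cdot)$ is the Hilbert function of the Zariski closure of the
set of $r$-windows. So this closure is the union of a finite set and a curve $Y$
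of degree at most $C$. An irreducible curve of degree $k$ spans an affine space
of dimension at most $k$. Hence the linear functions on $Y$ span a space of
dimension at most $2C$.

Take any $r\geq2C$, and call $n$ exceptional if its window is not on $Y$. Each
coordinate $c$ of $z$ satisfies a relation
$c_{n+t}=\sum_{j<t}\lambda_jc_{n+j}$, with $t\leq r$, for all nonexceptional $n$.
For (i) it remains to show that only finitely many $n$ are exceptional.

Let $c$ be the first coordinate. It takes infinitely many values, so $t\geq1$. Put
$v_n=(c_n,\ldots,c_{n+t-1})$. For nonexceptional $n$ we have $v_{n+1}=Mv_n$, with
$M$ a fixed linear map. For exceptional $n$, both $v_n$ and $v_{n+1}$ lie in a
fixed finite set $E$. So between consecutive exceptional indices, the $v_n$ run
along a segment of an $M$-orbit with both ends in $E$. The segments with given
ends contain only finitely many points in all, since two such segments of
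different lengths force the orbit to be finite. If infinitely many $n$ were
exceptional, then $c$ would take only finitely many values. This proves (i).

It follows that the windows $w_n$ satisfy $w_{n+1}=Tw_n$ for large $n$, with $T$
linear. The span of $\{w_n:n\geq n_1\}$ stabilizes as $n_1$ grows, and $T$ is
invertible on the stable span. The late windows are distinct, since $c$ is not
eventually periodic. Thus $T$ permutes the irreducible components of $Y$. There
are at most $C$ of these, so $T^{C!}$ preserves each of them. The late windows in
one residue class modulo $C!$ therefore lie on one irreducible curve. On this
curve $R$ vanishes identically or at finitely many points, which gives (ii).
\end{proof}

\begin{lemma}\label{lem:rec}
The conclusions of Lemma \ref{lem:curve} hold, with $C=8$, for each of the
following sequences.
\begin{enumerate}
\item The sequence $\theta^*$.
\item The sequence $a$, if it takes infinitely many values.
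\item The sequence $z_n=(a_n,\omega_n)$, $n\geq n_0$, in the following situation:
$a$ takes infinitely many values, $Z\in\T(1,1,2)$ preserves $\tau_nV$ and
$\eta_nV$ for all $n\geq n_0$, and
$Z\tau_n\equiv\omega_n\tau_n\pmod{\tau_{n+1}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(iii) Consider a word with exactly $r$ letters $A^*$ and at most $s$ letters from
$\{A,Z\}$. For $n\geq n_0$ it sends $\tau_{n+r}$ to
\begin{equation}\label{eq:word}
\varphi_{n+1}\cdots\varphi_{n+r}\,R(z_n,\ldots,z_{n+r})\,\tau_n
\pmod{\tau_{n+1}},
\end{equation}
where $R$ is a monomial of degree at most $s$ that depends only on the word.
Every such monomial occurs. A word with fewer letters $A^*$ sends $\tau_{n+r}$
into $\tau_{n+1}V$. The words with $r\leq M$ lie in $\T(M+n_0,M+n_0,2s)$. Filter
their span by $r$. Then DA2 and Lemma \ref{lem:dim} give
\[
\sum_{r=0}^MH_z(r,s)\leq\binom{2M+2n_0+2s+2}{2}.
\]
Now fix $r$ and take $M=r+s$. By monotonicity the left side is at least
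$(s+1)H_z(r,s)$. Hence $\limsup H_z(r,s)/s\leq8$.

(ii) Take $Z=0$ and $n_0=0$ in (iii).

(i) Consider a word $W$ with exactly $r$ letters $A$ and at most $s$ letters
$A^*$. The coefficient of $x^{n+r}$ in $Wx^n$ is a monomial of degree at most $s$
in $\theta^*_n,\ldots,\theta^*_{n+r}$, and every such monomial occurs. For words
with fewer letters $A$ this coefficient is zero. So
$\sum_{r\leq M}H_{\theta^*}(r,s)\leq\dim\T(s,s,M)$, and we conclude as before.
\end{proof}

\begin{note}\label{note:std}
Two elementary facts will help us recognize standard polynomials.
\begin{enumerate}
\item If $\xi$ is an invertible affine map of $\K$, then
$(y-\xi(x))(y-\xi^{-1}(x))$ is standard. It is followed by every sequence with
$c_{j+1}=\xi(c_j)$.
\item Suppose $P\in\K[x,y]$ is monic of degree $2$ in $y$, and $P(y,x)$ is a scalar
multiple of $P(x,y)$. The scalar is $\pm1$. Comparing coefficients, either $P$ is
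standard or $P=(y-x)(y+x-\gamma)$ for some $\gamma$.
\end{enumerate}
\end{note}

\section{The nodes in the free case}

Here we prove Proposition \ref{prop:tail} under the assumption that
$R\cdot A^*\neq0$ for every nonzero $R\in\K[x,y]$. Since $y-x$ annihilates
$\K[A]$, we then have $R\cdot A^*\notin\K[A]$ for $R\neq0$.

\medskip\noindent
{\it Step 1: each of $a,b$ takes infinitely many values.}
Suppose a nonzero polynomial $p$ vanishes at every $a_n$. Acting by $p(x)$ or by
$p(y)$ kills the $a$-symbol of any operator. So if $R$ has degree at most $s$ and
lies in the ideal $(p(x),p(y))^3$, then $R\cdot A^*\in\T(-2,1,s)$. This ideal has
finite codimension. Lemma \ref{lem:dim} gives
$\binom{s+2}{2}-O(1)\leq\binom{s+1}{2}$, which is false for large $s$.

\medskip\noindent
{\it Step 2: consecutive nodes lie on a conic.}
Let $H(r,\cdot)$ be the Hilbert function of the set of all $r$-windows of $a$ and
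of $b$. Consider the words in $A,A^*$ with at most $s$ letters $A$. Those with one
letter $A^*$ span a space of dimension $\binom{s+2}{2}$. For those with more, use
(\ref{eq:word}) together with its analogue for $b$, in which the same monomial
appears. This gives
\[
\binom{s+2}{2}+\sum_{r=2}^MH(r,s)\leq\dim\T(M,M,s)\leq\binom{2M+s+2}{2}.
\]
Hence $(M-r+1)\limsup_sH(r,s)/s\leq2M$ for $2\leq r\leq M$. Letting $M\to\infty$
and using monotonicity, we get $\limsup_sH(r,s)/s\leq2$ for every $r$. Thus Lemma
\ref{lem:curve} applies to $a$ and to $b$ with $C=2$. Moreover the closure of the
set of all pairs $(a_{n-1},a_n)$ and $(b_{n-1},b_n)$ is the union of a finite set
and a curve $P=0$, where $1\leq\deg P\leq2$.

Suppose a scalar $c$ occurs infinitely often in $a$. By Lemma
\ref{lem:curve}(ii), $a_n=c$ for all large $n$ of one parity. The other terms take
infinitely many values, so $P$ is a scalar multiple of $(x-c)(y-c)$. But $P$
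vanishes at infinitely many pairs $(b_{n-1},b_n)$, and no $b_n$ equals $c$. So no
scalar occurs infinitely often in $a$, and likewise for $b$. Consequently there is
$n_0\geq1$ with
\begin{equation}\label{eq:onP}
P(a_{n-1},a_n)=P(b_{n-1},b_n)=0\qquad(n\geq n_0).
\end{equation}
Also $a_{n-1}\neq a_{n+1}$ for large $n$, since otherwise Lemma
\ref{lem:curve}(ii) would make $a$ eventually constant on a parity class. The same
holds for $b$.

\medskip\noindent
{\it Step 3: a sequence that is not recurrent.}
Put $Z=P\cdot A^*\in\T(1,1,2)$ and write
\[
Zx^N=t_Nx^{N+2}+t'_Nx^{N+1}+\cdots .
\]
The sequence $t$ is a linear combination of shifts of $\theta^*$, so it is
recurrent. We claim that $t'$ is not recurrent.

Suppose it is. Then the forward shifts of $t$ and $t'$ span a finite-dimensional
space. If $\deg R\leq s$, the coefficients of $x^{N+s+2}$ and $x^{N+s+1}$ in
$(R\cdot Z)x^N$, viewed as sequences in $N$, lie in this space. Require these two
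sequences to vanish, and require $R$ to vanish at $(a_{n-1},a_n)$ and
$(b_{n-1},b_n)$ for $1\leq n<n_0$. These are $O(1)$ linear conditions on $R$, and
they force $R\cdot Z\in\T(0,0,s)$. The space $\T(0,0,s)$ also contains
$1,A,\ldots,A^s$. Therefore
\[
\dim\T(0,0,s)\geq\binom{s+2}{2}+s+1-O(1),
\]
contrary to Lemma \ref{lem:dim}. This proves the claim.

\medskip\noindent
{\it Step 4: the reversed pairs lie on the conic.}
By (\ref{eq:onP}), $Z$ preserves $\tau_nV$ and $\eta_nV$ for $n\geq n_0$. Define
$\omega_n$ as in Lemma \ref{lem:rec}(iii), and define $\omega'_n$ in the same way
using $\eta_n$. Both sequences are recurrent.

Let $n,m\geq n_0$ and $N=n+m$. Then $Zu_{n,m}=wu_{n,m}$ for a polynomial $w$ of
degree at most $2$. Reducing modulo $\tau_{n+1}$ and modulo $\eta_{m+1}$ gives
$w(a_n)=\omega_n$ and $w(b_m)=\omega'_m$. The coefficients of $x^2$ and $x$ in $w$
are $t_N$ and $t'_N+(t_N-t_{N-1})\sigma_{n,m}$. Hence
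\begin{equation}\label{eq:free}
\omega_n-\omega'_m=(a_n-b_m)
\bigl(t_N(a_n+b_m)+t'_N+(t_N-t_{N-1})\sigma_{n,m}\bigr).
\end{equation}

We work in the ring of sequences indexed by $N$, modulo the sequences that are
eventually zero. Let $\mathcal R$ be the subalgebra generated by all shifts, in
both directions, of $b$, $\omega'$, $t$ and the sequence of partial sums of $b$.
These four sequences are recurrent. So $\mathcal R$ is finitely generated and
consists of recurrent sequences.

For $n\geq n_0$ let $\epsilon_n\in\mathcal R$ be the sequence
$N\mapsto a_n-b_{N-n}$. By (\ref{eq:free}) we have $\epsilon_nt'\in\mathcal R$.
Since $t'\notin\mathcal R$, the $\epsilon_n$ generate a proper ideal of
$\mathcal R$. By the Nullstellensatz there is a $\K$-algebra homomorphism
$\mathcal R\to\K$ that sends the sequence $N\mapsto b_{N-n}$ to $a_n$, for every
$n\geq n_0$. Applying it to the relation $P(b_{N-n-1},b_{N-n})=0$ gives
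$P(a_{n+1},a_n)=0$ for $n\geq n_0$. By symmetry $P(b_{n+1},b_n)=0$ as well.

\medskip\noindent
{\it Step 5: conclusion.}
Let $c$ be $a$ or $b$. For large $n$, both $P(c_n,y)$ and $P(y,c_n)$ vanish at the
two distinct points $y=c_{n\pm1}$. So they equal $(y-c_{n-1})(y-c_{n+1})$ times
the coefficients of $y^2$ and $x^2$ in $P$, respectively. Since $c$ takes
infinitely many values, these coefficients are nonzero, and $P(y,x)$ is a scalar
multiple of $P(x,y)$. Scale $P$ to be monic in $y$. If $P=(y-x)(y+x-\gamma)$, then
$c$ takes only finitely many values, contrary to Step 1. So $P$ is standard by Note
\ref{note:std}(ii), and Proposition \ref{prop:tail} holds.

\section{The nodes in the torsion case}

We now prove Proposition \ref{prop:tail} in the remaining case, in which
$R\cdot A^*=0$ for some $R\neq0$. Put
\[
W=(y-x)\cdot A^*=A^*A-AA^*\in\T(1,1,1).
\]
By DA1, $Wx^l$ has degree exactly $l+1$. The sequence $Wx^l$, $l\geq0$, satisfies a
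linear recurrence over $\K(x)$. Let $F(x,y)$ be its minimal characteristic
polynomial, monic in $y$ of degree $\kappa\geq1$. The Hankel matrix
$\mathcal H=(Wx^{k+l})_{0\leq k,l<\kappa}$ then has nonzero determinant
$\Delta\in\K[x]$.

The shifts of our sequence span a $\K[x]$-module, which embeds in $\K[x]^\kappa$ by
taking the first $\kappa$ terms. This module is therefore finitely generated, so
the shift is integral over $\K[x]$. Hence $F\in\K[x,y]$, and $F\cdot W=0$. Let
$\Omega$ be an algebraic closure of $\K(x)$. By a {\it root of $F$} we mean an
element $\xi\in\Omega$ with $F(x,\xi)=0$.

\begin{lemma}\label{lem:F}
The polynomial $F$ has the following properties.
\begin{enumerate}
\item $F(x,c)\neq0$ for every $c\in\K$.
\item If $a_j\neq a_{j+1}$, then $F(a_j,a_{j+1})=0$. If $\Delta(a_j)\neq0$, then
$(y-a_j)F(a_j,y)$ divides $\tau_{j+2}(y)$.
\item For $n\geq1$, the product $\Delta\prod_{k<n}F(x,a_k)$ equals
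$\tau_{n-1}^\kappa$ times a nonzero polynomial of degree at most
$\kappa(\kappa+1)$.
\item For each root $\xi$ of $F$, the elements $\tau_n(\xi)/\tau_{n-1}(x)$,
$n\geq1$, span a finite-dimensional space over $\K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose $F=(y-c)G$. The operator $U=G\cdot W$ is nonzero, lies in some
$\T(1,1,s)$, and satisfies $Up=p(c)\,U1$ for $p\in V$. By symmetry we may assume
that $c$ is not a term of $a$. Then $U1=U\tau_n/\tau_n(c)$ is divisible by
$\tau_{n-1}$ for all $n$. So $U=0$, a contradiction.

(ii) The first assertion says that the $a$-symbol of $F\cdot W$ is zero. For the
second, consider the functional
\[
p\mapsto(Wp)(a_j)=\bigl(A^*((x-a_j)p)\bigr)(a_j).
\]
It vanishes on the ideal generated by $F(a_j,x)$. Since $\Delta(a_j)\neq0$, this is
the largest ideal on which it vanishes. It also vanishes on the ideal generated by
$\tau_{j+2}/(x-a_j)$.

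(iii), (iv) Let $M_n$ be the matrix of multiplication by $\tau_n(y)$ on
$\K(x)[y]/(F)$, in the basis $1,y,\ldots,y^{\kappa-1}$. The $(k,l)$ entry of
$\mathcal HM_n$ is $W(x^{k+l}\tau_n)$. This is $\tau_{n-1}$ times a polynomial of
degree at most $k+l+2$. We have $\det M_n=\pm\prod_{k<n}F(x,a_k)$, so taking
determinants and using (i) gives (iii). Multiplying by $\mathcal H^{-1}$ shows that
the entries of $M_n/\tau_{n-1}$ lie in a fixed finite-dimensional space over $\K$.
The first column of $M_n$ expresses $\tau_n(\xi)$ in terms of powers of $\xi$, and
(iv) follows.
\end{proof}

\begin{lemma}\label{lem:new}
If $a$ takes infinitely many values, then $a_j\notin\{a_0,\ldots,a_{j-1}\}$ for all
large $j$.
\end{lemma}
\begin{proof}
Call an index with this property new. Suppose $j+1$ is new and $a_j=a_i$ with
$i<j$. Then $F(a_i,a_{j+1})=0$ and $\tau_{i+2}(a_{j+1})\neq0$, so $\Delta(a_i)=0$
by Lemma \ref{lem:F}(ii). This leaves finitely many possibilities for $a_{j+1}$,
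and hence for $j$. So for large $j$, if $j+1$ is new then $j$ is new. There are
infinitely many new indices, and the result follows.
\end{proof}

\begin{lemma}\label{lem:inf}
Suppose $a$ takes infinitely many values. Then $a$ follows some standard polynomial
$P$ at all large $j$. If $b$ also takes infinitely many values, then one $P$ serves
for both.
\end{lemma}
\begin{proof}
First suppose $\kappa=1$, say $F=y-\xi(x)$. Since $Wx^l=\xi^l\,W1$ has degree
$l+1$, the polynomial $\xi$ has degree $1$. The result follows from Lemmas
\ref{lem:F}(ii), \ref{lem:new} and Note \ref{note:std}(i). From now on assume
$\kappa\geq2$.

For large $j$, draw an edge $j\to k$ whenever $F(a_j,a_k)=0$. We use Lemma
\ref{lem:new} and Lemma \ref{lem:F}(i),(ii). They show that a given scalar is a
root of $F(a_j,y)$ for only finitely many $j$, so $k\to\infty$ as $j\to\infty$.
They also show that for large $j$ the polynomial $F(a_j,y)$ has $\kappa$ simple
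roots, all of them terms of $a$. Thus $\kappa$ edges leave $j$. One is $j\to j+1$.
The others are {\it backward} edges $j\to k$, of {\it length} $j-k\geq1$. In
particular $F$ is separable in $y$.

In $\Omega$ or in $\K$, let a {\it step} lead from an element $v$ to a root of
$F(v,y)$. Let $F_r(x,y)=\prod(y-v)$, where $v$ ranges over the elements of $\Omega$
that can be reached from $x$ in at most $r$ steps. These elements are
transcendental over $\K$ by Lemma \ref{lem:F}(i). They are separable over $\K(x)$
and integral over $\K[x]$, and they form a set closed under conjugation. So $F_r$
lies in $\K[x,y]$ and is separable in $y$. Given $c\in\K$, extend the map
$x\mapsto c$ to the integral closure of $\K[x]$ in $\Omega$. We see that the roots
of $F_r(c,y)$ are the scalars that can be reached from $c$ in at most $r$ steps.

\medskip\noindent
{\it The edges have bounded length.}
Let $G$ be an irreducible factor of $F$. Say that $j\to k$ belongs to $G$ if
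$G(a_j,a_k)=0$. Exactly $\deg_yG$ such edges leave each large $j$. By Lemma
\ref{lem:rec}(ii), the set of $j$ for which $j\to j+1$ belongs to $G$ is eventually
periodic. So either $G$ has finitely many backward edges, or one leaves every large
$j$ in some arithmetic progression.

Consider the second case. By Lemma \ref{lem:F}(iii), for large $n$ there are at
most $\kappa(\kappa+1)$ edges $j\to k$ with $k<n\leq j$. So the lengths along the
progression do not tend to infinity, and infinitely many backward edges of $G$ have
the same length $l$. Since $F_l(a_{j-l},a_j)=0$ for large $j$, the polynomial
$G(x,y)$ divides $F_l(y,x)$. Hence for every edge $j\to k$ of $G$ with $j$ large,
$a_j$ can be reached from $a_k$ in at most $l$ steps. A step increases the index by
at most $1$, so $j-k\leq l$.

\medskip\noindent
{\it If $r$ is large, then for all large $j$, each $a_k$ with $|k-j|\leq r$ can be
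reached from $a_j$ in at most $r$ steps.}
This is clear for $k\geq j$. Since $\kappa\geq2$, a backward edge leaves each large
$j$. So the assertion is also clear if almost all backward edges have length $1$.
Otherwise, by Lemma \ref{lem:rec}(ii), an edge of length at least $2$ leaves every
large index in a progression of some difference $p$. Starting at $j$, always take
the longest backward edge. At least one of any $p$ consecutive edges taken has
length at least $2$. So we reach or pass $k$ within $rp/(p+1)+p$ steps, and a
bounded number of forward steps then leads to $k$. For large $r$ the total is at
most $r$.

\medskip\noindent
{\it Construction of $P$.}
Let $\Phi_r$ be the greatest common divisor of $F_r(x,y)$ and $F_r(y,x)$, monic in
$y$. Fix a large $r$. For large $j$ the roots of $\Phi_r(a_j,y)$ are simple. Each
of them is a node $a_k$ such that $a_j$ and $a_k$ can be reached from one another in
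at most $r$ steps, so that $|k-j|\leq r$. Conversely, each pair $(a_j,a_k)$ with
$|k-j|\leq r$ is a common zero of $F_r(x,y)$ and $F_r(y,x)$, and only finitely many
common zeros lie off the curve $\Phi_r=0$. Therefore
\[
\Phi_r(a_j,y)=\prod_{|k-j|\leq r}(y-a_k)\qquad(j\ \mbox{large}).
\]
If $b$ takes infinitely many values, then for large $j$ the $2r+1$ roots of
$\Phi_r(b_j,y)$ are likewise simple and of the form $b_k$ with $|k-j|\leq r$. So
the same formula holds for $b$.

Let $c$ stand for $a$, and also for $b$ if $b$ takes infinitely many values. Since
$F_{r-1}$ divides $F_r$, the quotient $P_r=\Phi_r/\Phi_{r-1}$ is a polynomial. For
large $r$, and then for large $j$,
\begin{equation}\label{eq:Pr}
P_r(c_j,y)=(y-c_{j-r})(y-c_{j+r}).
\end{equation}
Here $P_r(y,x)$ is a scalar multiple of $P_r(x,y)$, and $P_r(c_j,c_j)\neq0$. So
$P_r$ is standard by Note \ref{note:std}(ii).

It remains to pass from large $r$ to $r=1$. Call a linear recurrence invertible if
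its first and last coefficients are nonzero. By Lemma \ref{lem:rec}(ii), a tail of
$c$ extends to a sequence $\tilde c$ on $\Z$ that satisfies an invertible
recurrence. Sums and products of such sequences are of the same kind, and such a
sequence is zero if it vanishes for large $j$. So (\ref{eq:Pr}) holds for
$\tilde c$ and all $j\in\Z$. As a function of $r$, the product
$Q_r=(y-\tilde c_{j-r})(y-\tilde c_{j+r})$ satisfies an invertible recurrence, which
can be chosen independently of $j$ and $c$. Hence $Q_1=\sum\lambda_rQ_r$, where the
sum is over finitely many large $r$ and the $\lambda_r\in\K$ do not depend on $j$ or
$c$. The coefficient of $y^2$ shows that $\sum\lambda_r=1$. So $P=\sum\lambda_rP_r$
is standard, and it has the required property.
\end{proof}

Let $X_a$ (resp.\ $X_b$) be the set of scalars that occur infinitely often in $a$
(resp.\ $b$).

\begin{lemma}\label{lem:mixed}
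Proposition \ref{prop:tail} holds if $a$ takes infinitely many values and $b$ takes
finitely many.
\end{lemma}
\begin{proof}
Take $P$ from Lemma \ref{lem:inf}. Let $\Gamma$ be the one-dimensional part of the
closure of the set of pairs $(a_j,a_{j+1})$. Both $P$ and $F$ vanish on $\Gamma$.
The affine map $T(x,y)=(y,\beta y-x+\gamma)$ has determinant $1$ and maps $\Gamma$
onto itself.

By Lemma \ref{lem:F}(iii) applied to $b$, if $c\in X_b$ and $F(c',c)=0$ then
$c'\in X_b$. Since $P$ is monic in $x$, for each $c\in X_b$ there is a point
$(c',c)$ on $\Gamma$. Its backward $T$-orbit stays in the finite set
$X_b\times X_b$, so it is a periodic point. Choose $k\geq1$ such that $T^k$ fixes
all these points, and let $E$ be the fixed set of $T^k$. It is an affine subspace
that meets $\Gamma$ and contains no pair $(a_j,a_{j+1})$ with $j$ large.

So $E$ is not the plane. Suppose $E$ is a line. Since $T^k$ has determinant $1$, it
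moves each point parallel to $E$. The late pairs $(a_j,a_{j+1})$ then lie on at most
$k$ lines parallel to $E$ and different from $E$. So $\Gamma$ does not meet $E$, a
contradiction. Hence $E$ is a single point. This point is fixed by $T$, so it has
the form $(c,c)$ with $2c=\beta c+\gamma$. We conclude that $X_b=\{c\}$ and
$P(c,y)=(y-c)^2$.
\end{proof}

\begin{lemma}\label{lem:finfin}
Proposition \ref{prop:tail} holds if each of $a,b$ takes finitely many values.
\end{lemma}
\begin{proof}
We work in the function field generated by $x$ and the roots of $F$. Let $\xi$ be a
root. By Lemma \ref{lem:F}(iv), the nonzero functions $\tau_n(\xi)/\tau_n(x)$ have
bounded degree. Their zeros and poles lie in a fixed finite set of places. So up to
scalars there are only finitely many of them. Hence there are $n<n'$ such that
$\pi=\tau_{n'}/\tau_n$ satisfies $\pi(\xi)\in\K\,\pi(x)$ for every root $\xi$.
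Obtain $\pi'$ from $b$ in the same way. Replacing $\pi$ and $\pi'$ by powers, we may
assume that they have the same degree $D$.

Fix $\xi$ and a pole of $x$. There $\xi/x$ takes a finite nonzero value $\lambda$,
and we get $\pi(\xi)=\lambda^D\pi(x)$ and $\pi'(\xi)=\lambda^D\pi'(x)$. The same
relation holds for $\pi-\pi'$, which is nonzero and has degree $D'<D$. So
$\lambda^{D'}=\lambda^D$, and $\lambda$ is a root of unity. The function
$\tau_n(\xi)/\tau_n(x)$ takes the value $\lambda^n$ at our pole. Therefore these
functions are finite in number, and not merely so up to scalars.

Call $p\in\K(x)$ {\it invariant} if $p(\xi)=p(x)$ for every root $\xi$. By the
pigeonhole principle:
\begin{equation}\label{eq:pig}
\begin{gathered}
\mbox{for each large $n$ there are infinitely many $n'>n$ such that}\\
a_{n'-1}=a_{n-1}\ \mbox{and}\ \tau_{n'}/\tau_n\ \mbox{is invariant.}
\end{gathered}
\end{equation}
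A field between $\K$ and $\K(x)$ that contains a nonconstant polynomial is generated
by a polynomial; this is the polynomial form of L\"uroth's theorem
\cite[Chapter 1]{Sch}. So the invariant polynomials form a ring $\K[h]$, with $h$
monic of degree $\varepsilon\geq1$.

Put $Z_j=(h(y)-h(x))^j\cdot A^*$. Since $F$ divides a power of $h(y)-h(x)$, there is
a largest $k$ with $Z_k\neq0$. The coefficient of $x^{n+j\varepsilon}$ in $Z_jx^n$
is the $j$th difference of $\theta^*$ with step $\varepsilon$. If $j=1$, or if $j$
is a power of a positive characteristic of $\K$, this difference equals
$\theta^*_{n+j\varepsilon}-\theta^*_n\neq0$. So $k\geq1$, and $\K$ has
characteristic $0$. By the binomial theorem, for $v\in\K$, $p\in V$ and $t\geq k$,
\begin{equation}\label{eq:taylor}
A^*\bigl((h-v)^tp\bigr)=\sum_{j=0}^k\binom tj(h-v)^{t-j}Z_jp .
\end{equation}

Fix $v\in h(X_a)$ and a large $n$. Let $\mathcal O$ be the ring of rational
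functions that are regular at the roots of $h-v$. For $n'$ as in (\ref{eq:pig}),
write
\[
\tau_{n'}/\tau_n=\tau_{n'-1}/\tau_{n-1}=(h-v)^t\pi_1(h),\qquad\pi_1(v)\neq0 .
\]
Here $t\to\infty$ with $n'$. In particular every root of $h-v$ is a term of $a$. The
factor $\pi_1(h)$ is invertible modulo $(h-v)^M$ for every $M$, and by
(\ref{eq:taylor}) $A^*$ maps $(h-v)^MV$ into $(h-v)^{M-k}V$. Taking $M$ large, we see
that the inclusion $A^*(\tau_{n'}V)\subseteq\tau_{n'-1}V$ implies
$A^*((h-v)^t\tau_nV)\subseteq(h-v)^t\tau_{n-1}\mathcal O$. By (\ref{eq:taylor})
again, for $p\in\tau_nV$,
\[
\sum_{j=0}^k\binom tj(h-v)^{-j}Z_jp\in\tau_{n-1}\mathcal O .
\]
The left side is a polynomial in $t$, and the inclusion holds for infinitely many
$t$. So it holds for the coefficient of $t^k$; that is,
$Z_kp\in(h-v)^k\tau_{n-1}\mathcal O$.

Combine this with its analogue for $b$ and with $Z_k\in\T(1,1,k\varepsilon)$. The
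sets $h(X_a)$ and $h(X_b)$ are disjoint; let $\nu\geq2$ be the size of their union.
For large $n,m$ there is a polynomial $w_{n,m}$ such that
\[
Z_ku_{n,m}=w_{n,m}\,u_{n-1,m-1}\prod_{v\in h(X_a\cup X_b)}(h-v)^k,
\qquad\deg w_{n,m}\leq2-k\varepsilon(\nu-1).
\]
If $k\varepsilon(\nu-1)=1$, then $a$ and $b$ are eventually constant, and we take
$P=(x-y)^2$. Otherwise the $w_{n,m}$ are scalars. They are not all zero. Indeed, if
they were, then $Z_k$ would vanish on an ideal $u_{n,m}V$. This ideal contains a
nonzero element of $\K[h]$, and $Z_k$ is $\K[h]$-linear, so $Z_k$ would be zero. Thus
$k\varepsilon(\nu-1)=2$.

Applying $Z_k$ to $u_{n+1,m}-u_{n,m+1}=-e_{n,m}u_{n,m}$ gives
\[
w_{n+1,m}=w_{n,m+1}=w_{n,m}\,e_{n,m}/e_{n-1,m-1}.
\]
So for large $n,m$ the ratio $e_{n,m}/e_{n-1,m-1}$ depends only on $n+m$.

If $X_b=\{c\}$, it follows that $(a_n-c)/(a_{n-1}-c)$ is eventually a constant $q$.
Then Note \ref{note:std}(i) applies to the map $x\mapsto c+q(x-c)$. The case
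$|X_a|=1$ is similar. In the remaining case $\varepsilon\nu\geq|X_a|+|X_b|\geq4$,
which forces $\varepsilon=\nu=2$. After a translation $X_a=\{\pm c\}$ and
$X_b=\{\pm c'\}$, where $c,c'$ are nonzero and $c\neq\pm c'$. Our ratio equals $-1$
exactly when $a_n+a_{n-1}=b_m+b_{m-1}$, that is, when $a_n=-a_{n-1}$ and
$b_m=-b_{m-1}$. This happens for some arbitrarily large $n$ and $m$, and hence for
all large $n,m$ with the same sum. So both sequences eventually alternate, and Note
\ref{note:std}(i) applies to the map $x\mapsto-x$.
\end{proof}

Section 4 and Lemmas \ref{lem:inf}--\ref{lem:finfin} cover all cases, so Proposition
\ref{prop:tail} is proved.

\section{The array in terms of its nodes}

To finish the proof of Theorem \ref{thm:main}, we carry Proposition \ref{prop:tail}
back to the initial nodes and then recover the remaining parameters.

\begin{lemma}\label{lem:back}
Let $P$ be as in Proposition \ref{prop:tail}. Then $a$ and $b$ follow $P$ at every
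$j\geq1$.
\end{lemma}
\begin{proof}
Let $n,m\geq1$ and $N=n+m$. Since $A^*\in\T(1,1,0)$, we can write
\[
\frac{A^*u_{n,m}}{u_{n,m}}=\theta^*_N+\frac{\alpha_{n,m}}{x-a_{n-1}}
+\frac{\alpha'_{n,m}}{x-b_{m-1}} .
\]
Reducing $A^*u_{n,m}$ modulo $\tau_n$ and modulo $\eta_m$ gives
\[
\alpha_{n,m}=\varphi_n\frac{\eta_m(a_n)}{\eta_m(a_{n-1})}\neq0,\qquad
\alpha'_{n,m}=\phi_m\frac{\tau_n(b_m)}{\tau_n(b_{m-1})}.
\]
Therefore
\begin{equation}\label{eq:al}
e_{n-1,m}\,\alpha_{n,m+1}=e_{n,m}\,\alpha_{n,m},\qquad
e_{n,m-1}\,\alpha'_{n+1,m}=e_{n,m}\,\alpha'_{n,m}.
\end{equation}
Put $S_{n,m}=\alpha_{n,m}+\alpha'_{n,m}$, and let $s_N$ be the coefficient of
$x^{N-1}$ in $A^*x^N$. The coefficient of $x^{N-1}$ in $A^*u_{n,m}$ shows that
\begin{equation}\label{eq:S}
S_{n,m}=s_N+(\theta^*_N-\theta^*_{N-1})\sigma_{n,m}.
\end{equation}
Define
\[
E_{n,m}=e_{n,m-1}\bigl(e_{n,m}S_{n+1,m+1}-e_{n+1,m}S_{n+1,m}
-e_{n,m+1}S_{n,m+1}\bigr)+e_{n,m}e_{n+1,m}S_{n,m}.
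\]
By (\ref{eq:al}), the expression in parentheses equals
$-e_{n+1,m}\alpha'_{n+1,m}-e_{n,m+1}\alpha_{n,m+1}$. Using (\ref{eq:al}) once more,
\begin{equation}\label{eq:E}
E_{n,m}=\alpha_{n,m+1}\bigl(e_{n-1,m}e_{n+1,m}-e_{n,m-1}e_{n,m+1}\bigr).
\end{equation}
If $a$ follows $P$ at $n$ and $b$ follows $P$ at $m$, then the last factor is
$P(a_n,b_m)-P(b_m,a_n)=0$.

Now suppose that $a$ follows $P$ at all $j>n$, where $n\geq1$, and that $b$ follows
$P$ at all $j\geq m_0$. Fix a large $N$. For $n\leq j\leq N-m_0$ consider the vector
\[
v_j=(a_j,\ a_{j+1},\ b_{N-j-1},\ b_{N-j},\ \sigma_{j,N-j}).
\]
A fixed invertible affine map of $\K^5$ sends $v_j$ to $v_{j+1}$. By (\ref{eq:S}),
$E_{j,N-j}$ is a polynomial of degree at most $3$ in $v_j$, with coefficients
independent of $j$. So it satisfies an invertible linear recurrence in $j$, whose
order is bounded independently of $N$. It vanishes for $n<j\leq N-m_0$. Since $N$ is
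large, it also vanishes for $j=n$.

With $m=N-n$, equation (\ref{eq:E}) now gives
$(b_m-a_{n-1})(b_m-a_{n+1})=P(a_n,b_m)$. Also $P(a_n,a_{n+1})=0$. The monic
quadratics $P(a_n,y)$ and $(y-a_{n-1})(y-a_{n+1})$ thus agree at the distinct points
$b_m$ and $a_{n+1}$, so they are equal. The lemma follows by descending induction on
$n$ and by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only (ii)$\Rightarrow$(i) remains. Take $P$ as in Lemma \ref{lem:back}. Form a second
array with the same nodes and the same $\theta^*_0,\theta^*_1,\theta^*_2,\varphi_1$,
defining its other terms by DA3--DA5. Let $\tilde A^*$ be its operator (\ref{eq:At}).
By Lemma \ref{lem:suff}, $\tilde A^*\in\T(1,1,0)$. The difference $A^*-\tilde A^*$
vanishes on $V_1$. Its value at $x^2$ has degree at most $1$ and is divisible by
$\tau_1\eta_1$, so this value is zero. By Lemma \ref{lem:dim}, $A^*=\tilde A^*$. By
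(\ref{eq:At}) and (\ref{eq:Ae}) the two arrays coincide.
\end{proof}

\section{Arrays of arbitrary length}

We deduce Theorem \ref{thm:fin} in two stages. A compactness argument handles the
first few terms, and an induction handles the rest.

\begin{proof}[Proof of Theorem \ref{thm:fin}]
Only (ii)$\Rightarrow$(i) remains. We first claim that there is $d_0\geq5$ with the
following property: if an array satisfies (ii) and the hypotheses of the theorem, then
its truncation to length $4$ satisfies DA3--DA5. Suppose not. Then for each $d\geq5$
there is a field and a counterexample over it of length $d$, with $a_i\neq b_j$ for
$i+j<d$. Take a nonprincipal ultraproduct of these examples. The failure of DA3--DA5 in
length $4$ is a first-order statement, as is each instance of DA1, DA2, (ii) and
$a_i\neq b_j$. We obtain an infinite array that contradicts Theorem \ref{thm:main}.
This proves the claim.

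Now take an array that satisfies (ii) and the hypotheses of the theorem. Let $\mu_n$ be
the degree of the least common multiple of $\tau_n$ and $\eta_n$. Since $d_0\geq5$, we
have $\mu_3=6$. Suppose that $1\leq n<d$ and $\mu_{n+1}=\mu_n\leq d$. Then the nonzero
space $\tau_nV\cap\eta_nV\cap V_d$ is invariant under $A^*$, so it contains some $f_i$.
This is impossible because $f_i(a_0)=1$. It follows that
\begin{equation}\label{eq:mu}
\mu_{N-1}\geq N+2\qquad(4\leq N<d).
\end{equation}

Extend the truncation of length $4$ to an infinite array by means of DA3--DA5, and mark
its data with a tilde. Lemma \ref{lem:suff} applies to it. Suppose that the two arrays
agree up to length $N$, where $4\leq N<d$. Then $U=A^*-\tilde A^*$ vanishes on $V_N$. So
$Ux^{N+1}=U(x\tau_N)=U(x\eta_N)$ is divisible by $\tau_{N-1}$ and by $\eta_{N-1}$. It
has degree at most $N+1$, so it is zero by (\ref{eq:mu}). Hence
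\[
A^*\tau_{N+1}=\tilde A^*\tilde\tau_{N+1}+(\tilde a_N-a_N)A^*\tau_N .
\]
Reducing modulo $\tau_N$ gives $(\tilde a_N-a_N)\varphi_N=0$. So $a_N=\tilde a_N$, and
similarly $b_N=\tilde b_N$. Since $U$ vanishes on $V_{N+1}$, the arrays agree up to
length $N+1$. The theorem follows by induction.
\end{proof}

\section{The double parameter arrays and the Askey scheme}

We now give the infinite double parameter arrays in parametric form. Over the algebraic
closure of $\K$, write $\beta=q+q^{-1}$. By DA1, either $q$ is not a root of unity, or
else $q=\pm1$ and $\K$ has characteristic $0$. Solving the recurrences in DA5 gives the
three families below. In each family the relation between the two node sequences says
that they yield the same $\varrho$. The scalar $\phi_1$ is a further parameter, and DA3,
DA4 then give all the $\varphi_i$ and $\phi_i$. The parameters are restricted only by
DA1, DA2 and $a_0\neq b_0$.

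\begin{example}[$q\neq\pm1$]
Here $\theta^*_i$ is a linear combination of $1,q^i,q^{-i}$, and
\[
a_i=\mu+\alpha q^i+\alpha'q^{-i},\qquad b_i=\mu+\zeta q^i+\zeta'q^{-i},\qquad
\alpha\alpha'=\zeta\zeta'.
\]
\end{example}

\begin{example}[$q=1$]
Here $\theta^*_i$ is a linear combination of $1,i,i^2$, and
\[
a_i=a_0+\alpha i+\mu i^2,\qquad b_i=b_0+\zeta i+\mu i^2,\qquad
\alpha^2-4\mu a_0=\zeta^2-4\mu b_0 .
\]
\end{example}

\begin{example}[$q=-1$]
Here $\theta^*_i$ is a linear combination of $1,(-1)^i,i(-1)^i$, and
\[
a_i=\mu+(\alpha+\alpha'i)(-1)^i,\qquad b_i=\mu+(\zeta+\zeta'i)(-1)^i,\qquad
\zeta'=\pm\alpha'.
\]
\end{example}

For the rest of this section let $\K=\C$. We consider sequences of monic polynomials
$p_0,p_1,\ldots$ with $\deg p_i=i$, and we take limits coefficient by coefficient. Call
such a sequence {\it doubly Newtonian} if there is an array satisfying the hypotheses of
Theorem \ref{thm:main} for which each $p_i$ is proportional to both $f_i$ and $g_i$.
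Call it an {\it Askey--Wilson sequence} if, after an affine change of variable, each
$p_i$ is proportional to
\begin{equation}\label{eq:AW}
{}_4\phi_3\left(\genfrac{}{}{0pt}{}
{q^{-i},\ t_1t_2t_3t_4q^{i-1},\ t_1z,\ t_1z^{-1}}{t_1t_2,\ t_1t_3,\ t_1t_4}
\,\Bigg|\,q,\,q\right),\qquad x=z+z^{-1}.
\end{equation}
The Askey scheme and its $q$-analogue \cite{KLS} list the orthogonal polynomials that
arise as special or limiting cases of (\ref{eq:AW}). Andrews and Askey \cite{AA} take
this property as the definition of the classical orthogonal polynomials.

\begin{theorem}\label{thm:askey}
A sequence of monic polynomials is a limit of Askey--Wilson sequences if and only if it
is a limit of doubly Newtonian sequences. In particular, every doubly Newtonian sequence
satisfies a three-term recurrence: $xp_i-p_{i+1}$ lies in the span of $p_i$ and
$p_{i-1}$ for $i\geq1$.
\end{theorem}
\begin{proof}
The series (\ref{eq:AW}) is the polynomial $f_i$ for
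\begin{gather*}
a_i=t_1q^i+t_1^{-1}q^{-i},\qquad\theta^*_i=q^{-i}+t_1t_2t_3t_4q^{i-1},\\
\varphi_i=t_1^{-1}q^{1-2i}(1-q^i)(1-t_1t_2q^{i-1})(1-t_1t_3q^{i-1})(1-t_1t_4q^{i-1}).
\end{gather*}
Define $b_i$ and $\phi_i$ by exchanging $t_1$ and $t_2$. This exchange does not alter the
monic Askey--Wilson polynomials \cite{AW}. So the Askey--Wilson sequences are doubly
Newtonian when their parameters avoid countably many hypersurfaces. This gives one
implication.

For the converse, recall the irreducible hypersurface (\ref{eq:hyp}) in $\C^{10}$. By
Theorem \ref{thm:main}, every doubly Newtonian sequence comes from one of its points, and
so do the general arrays just displayed. Allow affine changes of the nodes and of the
$\theta^*_i$, with the corresponding rescaling of $\varphi_i$ and $\phi_i$. The displayed
arrays then cover a nonempty Zariski open subset of the hypersurface. Indeed $q,t_1,t_2$
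and the first affine change give general nodes, $t_3t_4$ and the second affine change give
a general $\theta^*$, and $t_3+t_4$ gives a general $\phi_1$. Remove the countably many
proper subvarieties on which DA1 or DA2 fails. What remains is dense in the Euclidean
topology. The coefficients of the monic multiple of $f_i$ are continuous where DA1 and DA2
hold. So every doubly Newtonian sequence is a limit of Askey--Wilson sequences.

Finally, Askey--Wilson sequences satisfy a three-term recurrence \cite{AW}, and this
property passes to limits.
\end{proof}

\section{Remarks}

We first show that the condition on the nodes cannot be omitted from Theorems
\ref{thm:main} and \ref{thm:fin}, even when each node sequence has distinct terms.

\begin{example}\label{ex:shift}
Choose any distinct scalars $a_0,a_1,\ldots$, any distinct scalars
$\theta^*_0,\theta^*_1,\ldots$, and a scalar $c$ different from every $\theta^*_i$. Put
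\[
b_i=a_{i+1},\qquad\varphi_i=(a_i-a_0)(\theta^*_{i-1}-c),\qquad
\phi_i=(a_i-a_0)(\theta^*_i-c).
\]
Then DA1 and DA2 hold, and $\tau_i=\eta_i+(a_i-a_0)\eta_{i-1}$. The map $B^*$ from the
proof of Lemma \ref{lem:op} satisfies $(B^*-c)\eta_i=(\theta^*_i-c)\tau_i$. Hence
$B^*\tau_i=\theta^*_i\tau_i+\varphi_i\tau_{i-1}$. So $f_i$ is a scalar multiple of $g_i$
for every $i$, while DA5 fails in general.
\end{example}

Our results have three limitations. The proof of Theorem \ref{thm:fin} gives no value for
$d_0$. We have not classified the solutions of (ii) in which $a_i=b_j$ for some $i+j<d_0$.
Finally, Theorem \ref{thm:askey} characterizes the Askey scheme up to limits, and it does
not say that each family has two expansions of its own. For instance, the Hermite
polynomials appear only as a limit even in the one-expansion construction of \cite{VS}.

Several ingredients come from earlier work. The polynomial (\ref{eq:P}) is taken from
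\cite{LS}. The sums in DA3 and DA4, with two independent node sequences, appear in
\cite{DL}, as does the pattern $b_i=a_{i+1}$ of Example \ref{ex:shift}. For Askey--Wilson
nodes, the products $\tau_n\eta_m$ were used by Rosengren \cite{Ros}, and Area \cite{Area}
computes the action of the Askey--Wilson operator on them. The idea behind Lemma
\ref{lem:curve}, that quadratic growth should produce a curve with an automorphism, is that
of Artin and Stafford \cite{AS}, although we do not use their theorem.

\section{Open problems}

\begin{problem}
Find the least $d_0$ for which Theorem \ref{thm:fin} is true.
\end{problem}

\begin{problem}
Classify the infinite arrays that satisfy DA1, DA2 and Theorem \ref{thm:main}(ii), but are
not double parameter arrays.
\end{problem}

\end{document}
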